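# Entanglement entropy in the Ising model along the line of duality defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The duality defect of the critical Ising chain is topological at one strength of its coupling and reflects energy at all others. We compute the entanglement entropy (EE) of a ring containing this defect for every defect strength, every Rényi index and every ratio of subsystem size to system size. When the subsystem ends on the defect, conformal symmetry does not fix the dependence on this ratio. Nevertheless, we prove from the lattice Hamiltonian that the EE is the sum of three terms: a logarithm of the chord length weighted by the effective central charge, a constant, and a zero-mode term. The zero-mode term is independent of the defect strength. For a subsystem centered on the defect, the defect strength drops out altogether. The formulas found by Roy and Saleur at the topological point follow as a special case.

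---

The ground-state entanglement entropy (EE) of a critical chain is a sensitive probe of the underlying conformal field theory (CFT). For $r$ sites in a ring of $L$ sites, each end of the subsystem contributes $(c/6)\ln\ell$, where $c$ is the central charge and $\ell=(L/\pi)\sin(\pi r/L)$ is the chord length [1]. The chord appears because conformal transformations can move the two ends anywhere on the ring.

A defect changes this picture. If one end of the subsystem sits on a partially reflecting defect, $c$ is replaced at that end by an effective central charge [2–4]. Moreover, the transformations that preserve both the defect and its ground state can no longer move the other end. The finite-size dependence of this *interface* EE is then an undetermined function of $r/L$ and of the defect strength.

For the topological defect of the Ising model, Roy and Saleur [5] identified this function from free-fermion numerics. It is the chord law plus one half of the zero-mode entropy $\Delta S(r/L)$ of Refs. [6,7], with no trace of the modular S-matrix term predicted in Refs. [4,8]. Northe and Rossi [9] recovered the limiting values of this correction in CFT (see also Ref. [10]). Liang [11] proved a lattice result in which $L\to\infty$ is taken before $r\to\infty$. These works concern topological defects. Away from the topological point, Rogerson, Pollmann and Roy [12] observed zero-mode corrections numerically in open chains. They also noted that the finite-size interface EE was known only for the half chain. Capizzi and Eisler [13] computed the zero-mode entropy across a conformal defect in a hopping chain, again for the half chain.

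Here we determine the whole function, for the entire line of duality defects. To our knowledge, it was not previously known for any partial transmission. Our derivation starts from the lattice and involves neither the replica trick nor an assumed continuum limit.

We consider the Hamiltonian [5,14,15]

$$H=-\frac12\sum_{i=1}^{L-1}\left(\sigma_i^x\sigma_{i+1}^x+\sigma_i^z\right)-\frac b2\,\sigma_L^y\sigma_1^x ,\tag{1}$$

which conserves $Q=\prod_i\sigma_i^z$. The transmission and reflection amplitudes at low energy are

$$s=\frac{2b}{1+b^2},\qquad \rho=\frac{1-b^2}{1+b^2},$$

and $b=\pm1$ is the topological defect. In terms of $\gamma_{2k-1}=\sigma_k^x\prod_{j<k}\sigma_j^z$ and $\gamma_{2k}=\sigma_k^y\prod_{j<k}\sigma_j^z$, the sector $Q=1$ is a ring of $N=2L-1$ Majorana fermions:

$$H=\frac i2\sum_{j=1}^{N-1}\gamma_j\gamma_{j+1}+\frac{ib}2\gamma_N\gamma_1\equiv\frac i4\sum_{j,k}A_{jk}\gamma_j\gamma_k .$$

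The sector $Q=-1$ is obtained by $b\to-b$. The antisymmetric matrix $A$ has one zero mode, which pairs with the decoupled $\gamma_{2L}$. Fixing $Q$ fixes the occupation of this pair, so each sector has a unique, Gaussian ground state.

For $j,k\le N$, this state has $\langle\gamma_j\gamma_k\rangle=\delta_{jk}+\Gamma_{jk}$, where $\Gamma=\operatorname{sgn}(iA)$ and $\operatorname{sgn}0=0$. The Rényi entropy of consecutive sites among $1,\dots,L-1$ is $\frac12\operatorname{Tr}h_\alpha$ of the corresponding block of $\Gamma$ [16], with

$$h_\alpha(\nu)=\frac1{1-\alpha}\ln\left[\Big(\frac{1+\nu}2\Big)^\alpha+\Big(\frac{1-\nu}2\Big)^\alpha\right].$$

The limit $\alpha\to1$ gives the von Neumann entropy. Two functions enter our result:

$$c_\alpha(s)=\frac3\pi\int_{-\infty}^\infty h_\alpha\Big(\sqrt{1-s^2\operatorname{sech}^2\pi p}\Big)\,dp ,\tag{2}$$

$$\Delta S_\alpha(x)=\frac{x\sin\pi x}{2\pi}\int_{-\infty}^\infty\frac{h_\alpha(\tanh\frac\epsilon2)}{\cosh x\epsilon+\cos\pi x}\,d\epsilon .\tag{3}$$

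The first is the Eisler–Peschel effective central charge [3], with $c_\alpha(1)=(1+1/\alpha)/4$. The second is the zero-mode entropy of a homogeneous ring [6,7,13]. It vanishes at $x=0$ and tends to $\ln2$ as $x\to1$.

**Theorem.** *Fix $b\in\mathbb R$ and $\alpha>0$, and take the ground state of Eq. (1) in either sector $Q=\pm1$. Let $r,L\to\infty$ with $r/L\to x$.*

*(i) Let $0<x<1$, and let the subsystem consist of $r/2$ sites on each side of the bond $(L,1)$. Then*

$$S_s=\frac{c_\alpha(1)}3\ln\ell+\frac12\Delta S_\alpha(1-x)+k_\alpha(1)+o(1).\tag{4}$$

*(ii) Let $0\le x<1$, and let the subsystem consist of the sites $1,\dots,r$. Then*

$$S_{\mathcal I}=\frac{c_\alpha(1)+c_\alpha(s)}6\ln\ell+\frac12\Delta S_\alpha(x)+k_\alpha(b)+o(1).\tag{5}$$

*The constant $k_\alpha(b)$ does not depend on $x$. At $b=1$, it equals the constant of the infinite chain without a defect.*

First, consider the symmetric EE, Eq. (4). It does not contain $b$. The pure-state result of Ref. [5] thus holds at every defect strength and for every Rényi index. For small $x$, the offset is $(\ln2)/2$, in agreement with the $g$-function $\sqrt2$ of the duality defects [14].

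Next, consider the interface EE, Eq. (5). At $b=1$ and $\alpha=1$, it is the formula of Ref. [5], since

$$\Delta S_1(x)=\pi x\int_0^\infty\tanh(\pi xh)\,(\coth\pi h-1)\,dh .\tag{6}$$

In particular, the offset at the topological point vanishes for $x=0$ and equals $-1/4+(\ln2)/2$ for $x=1/2$. For general $b$, the defect strength changes only the coefficient of $\ln\ell$ and the constant. The result is elementary for $\alpha=2$:

$$S_{\mathcal I}=\left[\frac1{16}+\frac1{\pi^2}\arcsin^2\frac s{\sqrt2}\right]\ln\ell-\ln\cos\frac{\pi r}{4L}+k_2(b)+o(1).\tag{7}$$

Because the total state is pure, Eq. (5) also gives the EE of the complementary interval, which contains the site $L$. When that interval occupies a small fraction of the ring, its zero-mode term approaches $(\ln2)/2$. This is the value found in Ref. [11] for $b=1$.

The chord law survives for the following reason. After unfolding, the ring carries one periodic and one antiperiodic chiral fermion, whatever the value of $b$. The defect strength only determines which combination of the two belongs to the subsystem. The projector onto this combination has a scalar part and a traceless part. The scalar part does not depend on $b$, and it produces the zero-mode term. The traceless part is odd under a reflection about the defect. In each reflection sector, the ring problem is related by a similarity transformation to the infinite-chain problem in the chord coordinate. The Supplementary Material turns this argument into a proof.

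In summary, we have obtained the symmetric and interface EEs of the Ising ring with a duality defect of any strength, up to terms that vanish in the scaling limit. The finite-size correction discovered at the topological point belongs, unchanged, to the whole line of duality defects.

Some questions remain open. We prove that the non-universal constant $k_\alpha(b)$ exists, but we do not evaluate it. We treat only states of definite $Q$. Finally, our argument uses the fact that the scattering matrix of the duality defect squares to one, so it does not extend to a generic energy defect.

---

## Supplementary Material

### A. Ground-state correlations

We start from

$$\Gamma=\frac1{i\pi}\int_0^\infty\left(g-g^T\right)d\omega,\qquad g=(A+\omega)^{-1}.$$

Put $\omega=1/y-y$ with $0<y<1$. For fixed $k$, write $g_{jk}=yv_j/(1+y^2)$. The bulk equations are solved by

$$v_j=v_j^0+a_1y^j+a_2(-y)^{N+1-j},$$

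where $v^0_j=y^{j-k}$ for $j\ge k$ and $v_j^0=(-y)^{k-j}$ for $j\le k$. The defect imposes $v_0=bv_N$ and $v_{N+1}=bv_1$. Define

$$R=\frac{1-b^2}{1+b^2y^2},\quad T=\frac{b(1+y^2)}{1+b^2y^2},\quad Y=y^{N+1},\quad E=\frac{y^{N-1}(y^2+b^2)}{1+b^2y^2}.$$

The two conditions give

$$a_1=\frac{(E+T/y)\,y^{N+1-k}-R(-y)^k}{1-YE},\qquad a_2=\frac{(E-T/y)(-y)^k-Ry^{N+1-k}}{1-YE}.$$

Hence $\Gamma=\Gamma^\infty+D$. With $d=j-k$, the entries $\Gamma^\infty_{jk}$ vanish for even $d$, and

$$\Gamma^\infty_{jk}=\frac2{i\pi}\left[\frac1d+(-1)^j\int_0^1R\,y^{j+k-1}dy\right]\qquad(d\text{ odd}),\tag{S1}$$

$$D_{jk}=\frac2{i\pi}\int_0^1\frac{dy}y\frac Y{1-YE}\times\begin{cases}(T/y)(y^d-y^{-d}),&d\text{ even},\\ E(y^d-y^{-d})+(-1)^jR\,(Ey^{j+k}-Yy^{-j-k}),&d\text{ odd}.\end{cases}\tag{S2}$$

The map $b\to-b$ changes only the sign of the entries with even $d$. It therefore preserves the entropies, and we take $b\ge0$.

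The matrix $\Gamma^\infty$ is $\operatorname{sgn}(iA)$ for the infinite chain with the defect between $j=0$ and $j=1$. That chain has no normalizable zero mode, so $(\Gamma^\infty)^2=1$ on $\ell^2(\mathbb Z)$. For $j\le0<k$, the same calculation gives zero for even $d$ and

$$\Gamma^\infty_{jk}=-\frac2{i\pi}\int_0^1T\,y^{k-j-1}dy\qquad(d\text{ odd}).\tag{S3}$$

At $b=1$ we have $R=0$ and $T=1$, and $\Gamma^\infty$ is the correlation matrix without a defect.

Now set $y=e^{-t/N}$, $j=Nu$ and $k=Nu'$ in Eq. (S2). We have

$$1-YE\ge1-y^{2N-2},\qquad YT/y=O(e^{-t}),\qquad YE=O(e^{-2t}),$$

and the numerators are $O(t)$ at small $t$. For each choice of the parities of $j$ and $k$, it follows that $ND_{jk}$ is analytic in the domain

$$|\mathrm{Re}(u-u')|<1,\qquad|\mathrm{Re}(u+u')|<2 .\tag{S4}$$

By dominated convergence, it converges locally uniformly there as $N\to\infty$. The limit follows from

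$$\int_0^\infty\frac{\sinh tu}{\sinh t}dt=\frac\pi2\tan\frac{\pi u}2,\qquad\int_0^\infty\frac{4\sinh tu}{e^{2t}-1}dt=\frac2u-\pi\cot\frac{\pi u}2 .$$

Write $\vartheta=\pi u$, $\delta=\vartheta-\vartheta'$ and $\Sigma=\vartheta+\vartheta'$. Then $iN\Gamma_{jk}$ tends to $-s\tan\frac\delta2$ for even $d$, and to $\cot\frac\delta2+(-1)^j\rho\cot\frac\Sigma2$ for odd $d$. In the basis (even sublattice $\pm$ odd sublattice)$/\sqrt2$, the limiting kernels of $\Gamma$ and $\Gamma^\infty$ are

$$G=\frac1{2\pi i}\begin{pmatrix}\cot\frac\delta2-s\tan\frac\delta2&-\rho\cot\frac\Sigma2\\ \rho\cot\frac\Sigma2&-\cot\frac\delta2-s\tan\frac\delta2\end{pmatrix},\qquad G^0=\frac1{\pi i}\begin{pmatrix}1/\delta&-\rho/\Sigma\\ \rho/\Sigma&-1/\delta\end{pmatrix}.\tag{S5}$$

Singular integrals are principal values throughout.

### B. From polynomials to entropies

Let $\mu_m(D)$ be the singular values of an operator $D$. We call an operator, or a family of operators, *rapid* if $\sum_m\mu_m^q$ is bounded for each $q>0$. This sum is subadditive in the operator for $q\le1$.

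We call a function $f$ on $[-1,1]$ *admissible* if it is absolutely continuous and $f'\in L^p$ for some $1<p<\infty$. Every $h_\alpha$ is admissible. Polynomials are dense with respect to $\|f'\|_p$.

**Lemma 1.** *Let $D$ have the kernel $\Phi(u,z(v))$, where $v$ ranges over an interval $J$ and $z:J\to\bar J$ is measurable. Suppose that $z\mapsto\Phi(\cdot,z)\in L^2$ is analytic within a distance $a|J|$ of $J$, with norm at most $M|J|^{-1/2}$. Then $\mu_m(D)\le CMe^{-cm}$, where $C,c>0$ depend only on $a$.*

*Proof.* Cut $J$ into pieces of length at most $a|J|/2$. On each piece, truncate the Taylor series in $z$ after $m$ terms. This gives an operator of rank $O(m)$ whose Hilbert–Schmidt distance from $D$ is $O(M2^{-m})$. ∎

**Lemma 2.** *If $X$ and $X+D$ are rapid self-adjoint contractions and $f$ is admissible, then*

$$\big|\operatorname{Tr}[f(X+D)-f(X)]\big|\le\|f'\|_p\sum_m\mu_m(D)^{1-1/p}.\tag{S6}$$

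*Consider a sequence of such pairs in which $X_n\to X$ strongly and $D_n\to D$ in norm, with $\{D_n\}$ a rapid family. Then $\operatorname{Tr}[f(X_n+D_n)-f(X_n)]$ converges for every admissible $f$. The limit is continuous in $\|f'\|_p$, and for polynomials it equals $\operatorname{Tr}[f(X+D)-f(X)]$.*

*Proof.* Equation (S6) is the $L^p$ bound on the spectral shift function [17]. The trace equals $\int f'\xi$, where $\xi$ is the difference of the eigenvalue counting functions. Add the rank-one spectral components of $D$ one at a time. By interlacing, the $m$th component changes $\xi$ by at most one, on a set of measure $\mu_m(D)$. Hölder's inequality gives Eq. (S6).

The hypotheses on the sequence imply that $D_n\to D$ in trace norm. For polynomial $f$, every term in the difference contains a factor $D_n$, so the traces converge. Equation (S6) and density extend the convergence to admissible $f$. ∎

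For even $f$ with $f(\pm1)=0$, define

$$\kappa_f(s)=\frac1\pi\int_{-\infty}^\infty f\Big(\sqrt{1-s^2\operatorname{sech}^2\pi p}\Big)dp,$$

and let $Z_f(x)$ be the right side of Eq. (3) with $f$ in place of $h_\alpha$. Both functionals are continuous in $\|f'\|_p$. We evaluate them on the generating function

$$f_\lambda(\nu)=\tfrac12\ln\left(\cosh^2\tfrac\lambda2-\nu^2\sinh^2\tfrac\lambda2\right)=\sum_{k\ge1}\frac{1-\nu^{2k}}{2k}\tanh^{2k}\tfrac\lambda2 .\tag{S7}$$

The results are

$$\kappa_{f_\lambda}(s)=\frac1{\pi^2}\operatorname{arsinh}^2\left(s\sinh\tfrac\lambda2\right),\qquad Z_{f_\lambda}(x)=\ln\cosh\frac{\lambda x}2 .\tag{S8}$$

The first follows from $\int_{-\infty}^\infty\ln(1+\sinh^2a\operatorname{sech}^2z)\,dz=2a^2$, which is checked by differentiating in $a$.

For the second, put $l(z)=\ln\cosh(xz/2)$. The weight in Eq. (3) is the derivative of $[l(\epsilon+i\pi)-l(\epsilon-i\pi)]/2\pi i$. Integration by parts gives

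$$Z_{f_\lambda}=\frac1{2\pi i}\oint\frac{l(z)}4\left[\coth\frac{z+\lambda}2+\coth\frac{z-\lambda}2-2\coth\frac z2\right]dz ,$$

where the contour surrounds the strip $|\mathrm{Im}\,z|<\pi$. The residues sum to $l(\lambda)$.

Equations (6) and (7) follow from Eqs. (5) and (S8), together with

$$h_1=\int_0^\infty\frac{f_\lambda\,d\lambda}{2\sinh^2(\lambda/2)},\qquad h_2=-2f_{i\pi/2}.$$

### C. The infinite chain

Let $\Gamma^\infty_n$ be the block $1\le j,k\le n$ of $\Gamma^\infty$, with $n=2r$. We show that there is a constant $k_\alpha(b)$ such that

$$\operatorname{Tr}h_\alpha(\Gamma^\infty_n)=\left[\kappa_{h_\alpha}(1)+\kappa_{h_\alpha}(s)\right]\ln r+2k_\alpha(b)+o(1).\tag{S9}$$

**Separating the two ends.** Let $K$ be the block of $\Gamma^\infty$ with columns in $[1,n]$ and rows outside it. Then $1-(\Gamma^\infty_n)^2=K^\dagger K$. The trace in Eq. (S9) is therefore $\sum_m\psi(\mu_m(K))$, where $\psi(t)=h_\alpha(\sqrt{1-t^2})$ is admissible and $\psi(0)=0$.

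Put $r'=\lfloor r/2\rfloor$. Let $K_0$ be the $2r'\times2r'$ corner of $K$ at the defect. Let $K_1$ be the corner of the same size at the other end, keeping only the term $1/d$ of Eq. (S1). These two blocks share no rows or columns.

Represent the matrices by step-function kernels in $(j/n,k/n)$, with one component for each sublattice. Then $K_0+K_1$ and its adjoint converge strongly. The remainder $K-K_0-K_1$ consists of finitely many blocks, in each of which the relevant distance ($|j-k|$ or $j+k$) is at least $r'$. By Eqs. (S1) and (S3) and Lemma 1, the remainder is a rapid family, and it converges in Hilbert–Schmidt norm.

Apply Lemma 2 to the Hermitian dilations of $K$ and $K_0+K_1$. It shows that $K$ may be replaced by $K_0\oplus K_1$, at the cost of a convergent term.

**Hankel matrices.** Up to a phase, $K_0$ is the direct sum of two Hankel matrices $[a(i+i')]_{i,i'=1}^{r'}$, where

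$$a(z)=\frac2\pi\int_0^1T\,y^{2z-e}dy,\qquad e=2,4 .$$

The block $K_1$ is the special case $b=1$. The function $a$ is analytic for $\mathrm{Re}\,z>3/2$. In a sector around the positive axis, $a=s/\pi z+O(z^{-2})$ and $a'=O(z^{-2})$. On $(1,\infty)^2$, write

$$a(\lfloor u\rfloor+\lfloor v\rfloor)-\frac s{\pi(u+v)}=\big[a(\lfloor u\rfloor+\lfloor v\rfloor)-a(\lfloor u\rfloor+v)\big]+\Big[a(\lfloor u\rfloor+v)-\frac s{\pi(u+v)}\Big].$$

Both brackets are $O((u+v)^{-2})$. The first is analytic in $\lfloor u\rfloor$ and the second in $v$. Lemma 1 applies on each interval $[2^l,2^{l+1})$ with $M=O(2^{-l})$, so the difference is a rapid operator.

By Lemma 2, each Hankel matrix may be replaced by the kernel $s/\pi(u+v)$ on $(1,r'+1)$, again at the cost of a convergent term. In the variable $\ln u$, this is a convolution $C_w$ with symbol $s\operatorname{sech}\pi p$, truncated to an interval of length $w=\ln(r'+1)$.

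**Truncated convolutions.** For a polynomial $\psi$ with $\psi(0)=0$,

$$\operatorname{Tr}\psi(C_w)=\frac w{2\pi}\int\psi(s\operatorname{sech}\pi p)\,dp+\text{const}+o(1).\tag{S10}$$

This is Kac's formula [18]. In $\operatorname{Tr}C_w^k$, integration over the center of mass gives $(w-\text{diameter})_+$, and the remaining integrand decays exponentially in the diameter.

To extend Eq. (S10), note that the off-diagonal block of $C_{w+w'}$ is a compression of the half-line kernel $s/(2\pi\cosh\frac{u+v}2)$. This kernel is rapid, by Lemma 1 on unit intervals. Equation (S6) gives

$$|\operatorname{Tr}\psi(C_{w+w'})-\operatorname{Tr}\psi(C_w)-\operatorname{Tr}\psi(C_{w'})|\le C\|\psi'\|_p .$$

Doubling $w$ repeatedly shows that $\operatorname{Tr}\psi(C_w)$ differs from the linear term of Eq. (S10) by at most $C\|\psi'\|_p$, uniformly in $w$. By density, Eq. (S10) holds for all admissible $\psi$ with $\psi(0)=0$. Summing over the four Hankel matrices proves Eq. (S9).

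### D. The finite-size scaling function

Let $\theta=\pi x$, and regard $G$ and $G^0$ as operators on $L^2((0,\theta);\mathbb C^2)$.

**Proposition.** *For $0<\theta<\pi$ and every even polynomial $f$ with $f(\pm1)=0$,*

$$\operatorname{Tr}[f(G)-f(G^0)]=\left[\kappa_f(1)+\kappa_f(s)\right]\ln\frac{\sin\theta}\theta+Z_f(x).\tag{S11}$$

Dilate $(0,\theta)$ to $(0,1)$. This leaves $G^0$ unchanged, and the kernel of $G-G^0$ becomes jointly analytic in $\theta$ and its two arguments. The left side of Eq. (S11) is thus analytic in $\theta$. So is the right side, by Eqs. (S7) and (S8). We may therefore assume $\theta<\pi/2$.

Let $G^c$ be $G^0$ written in the chord coordinate:

$$G^c(\vartheta,\vartheta')=\sqrt{\cos\vartheta\cos\vartheta'}\;G^0(\sin\vartheta,\sin\vartheta').$$

We compare $G$ with $G^c$ in Steps 1–4, and $G^c$ with $G^0$ in Step 5.

**Step 1: unfolding.** Let $I=(-\theta,\theta)$, and let $\tau_x,\tau_z$ be Pauli matrices. On $L^2(I;\mathbb C^2)$, define

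$$\mathcal G=\frac1{i\pi}\operatorname{diag}(\cot\delta,\csc\delta)=\frac{\cot\frac\delta2-\tau_z\tan\frac\delta2}{2\pi i},\qquad\mathcal G_c=\frac{\sqrt{\cos\vartheta\cos\vartheta'}}{i\pi(\sin\vartheta-\sin\vartheta')} .$$

Choose $\varphi$ with $\cos2\varphi=s$ and $\sin2\varphi=\rho$. Put $e_+=(\cos\varphi,\sin\varphi)$ and $e_-=-(\sin\varphi,\cos\varphi)$, so that

$$e_\pm\cdot\tau_ze_\pm=\pm s,\qquad e_+\cdot e_-=-\rho,\qquad e_+\cdot\tau_ze_-=0 .$$

Let $V$ be the isometry that sends $(\psi_+,\psi_-)$ to the function equal to $\psi_\pm(|\vartheta|)e_\pm$ for $\pm\vartheta>0$. Comparison with Eq. (S5) gives $G=V^\dagger\mathcal GV$ and $G^c=V^\dagger\mathcal G_cV$. The projector $VV^\dagger$ is multiplication by

$$P=\tfrac12(1+M),\qquad M=s\operatorname{sgn}(\vartheta)\,\tau_z+\rho\,\tau_x,\qquad M^2=1 .$$

Filling or emptying the zero mode gives the kernels

$$\mathcal G_\pm=\mathcal G\pm\frac1\pi\operatorname{diag}(1,0)=\frac{\operatorname{diag}(e^{\pm i\delta},1)}{i\pi\sin\delta}.$$

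Let $\mathcal H$ be the Hilbert transform on the line, with kernel $1/i\pi(\xi-\xi')$. Then $\mathcal G_c$ is a compression of $\mathcal H$ in the coordinate $\xi=\sin\vartheta$. Up to a smooth diagonal gauge transformation, $\mathcal G_\pm$ is a compression of $\mathcal H$ in the coordinate $\xi=\tan\vartheta$. All these operators are contractions, and their differences have smooth kernels.

For a bounded Hermitian matrix function $F$ on $I$, set $t=\tanh(F/2)$. For $\mathcal K=\mathcal G$ or $\mathcal G_\pm$, define

$$W(F;\mathcal K)=\ln\det\left[(1+t\mathcal K)(1+t\mathcal G_c)^{-1}\right]=\sum_{k\ge1}\frac{(-1)^{k-1}}k\operatorname{Tr}\left[(t\mathcal K)^k-(t\mathcal G_c)^k\right].$$

For real $\lambda$, the part of $W(\lambda P;\mathcal G)$ that is even in $\lambda$ equals $\operatorname{Tr}[f_\lambda(G)-f_\lambda(G^c)]$.

Since $\mathcal K-\mathcal G_c$ is trace class, $W$ is continuous under bounded, almost-everywhere convergence of $F$. We can therefore work with $F=\lambda\chi P$ and let $\chi\to1$ at the end. Here $0\le\chi\le1$ is even and smooth, with compact support in $I\setminus\{0\}$. Split $F=F_0+F_1$ into the scalar part $F_0=\lambda\chi/2$ and the traceless part $F_1=\lambda\chi M/2$.

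**Step 2: the scalar part decouples.** This is the familiar factorization of the $U(1)$ current, which we derive in the form needed here. On the full line, with $F$ extended by zero, put

$$X=\cosh\tfrac F2+\sinh\tfrac F2\,\mathcal H,\qquad\mathcal H[F]=X\mathcal HX^{-1}.$$

The operator $\mathcal H[F]$ is the involution with eigenspaces $e^{\pm F/2}\mathcal E_\pm$, where $\mathcal E_\pm$ are the Hardy spaces on which $\mathcal H=\pm1$. It differs from $\mathcal H$ by a trace-class operator, because $F$ is smooth and compactly supported.

For variations that commute with $F$, we have $dX\,X^{-1}=\frac12dF\,\mathcal H[F]$. Denote the compressions of $\mathcal H[F]$ to $I$, in the respective coordinates and gauges, by $\mathcal G_\pm[F]$ and $\mathcal G_c[F]$. Since $X-1$ has no rows outside $I$, compression commutes with inverting $X$, and

$$dW(F;\mathcal G_\pm)=\tfrac12\operatorname{Tr}\,dF\left(\mathcal G_\pm[F]-\mathcal G_c[F]\right).\tag{S12}$$

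Decompose $F_0=F_++F_-$ with $F_\pm\in\mathcal E_\pm$. Multiplication by $e^{\pm F_\pm}$ maps $\mathcal E_\pm$ onto itself. Hence $e^{\pm F_0/2}\mathcal E_\pm=e^{i\beta}\mathcal E_\pm$, where

$$\beta(\xi)=\frac{F_--F_+}{2i}=\frac1{2\pi}\int\frac{F_0(\xi')}{\xi-\xi'}\,d\xi' .$$

It follows that $\mathcal H[F+F_0]=e^{i\beta}\mathcal H[F]e^{-i\beta}$. The trace-class part of $\mathcal H[F]$ cancels by cyclicity, and the singular part gives

$$\operatorname{Tr}\,dF\left(\mathcal H[F+F_0]-\mathcal H[F]\right)=\frac1\pi\int\operatorname{tr}(dF)\,d\beta .\tag{S13}$$

This vanishes when $dF$ is traceless. Integrating Eq. (S12) along the direction $F_1$ therefore yields

$$W(F_0+F_1;\mathcal G_\pm)=W(F_0;\mathcal G_\pm)+W(F_1;\mathcal G_\pm).\tag{S14}$$

Along the direction $F_0$, we need the difference of the functions $\beta$ for $\xi=\tan\vartheta$ and $\xi=\sin\vartheta$. Its derivative is $\frac1{2\pi}\int F_0(\vartheta')\,\partial_\vartheta\partial_{\vartheta'}\Omega\,d\vartheta'$, where

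$$\Omega=\ln\frac{\sin\vartheta-\sin\vartheta'}{\sin\delta}=\ln\frac{\cos(\Sigma/2)}{\cos(\delta/2)} .$$

Equations (S12) and (S13) then give

$$W(F_0;\mathcal G_\pm)=\pm\frac1{2\pi}\int_IF_0+\frac1{4\pi^2}\iint_{I^2}F_0(\vartheta)F_0(\vartheta')\,\partial_\vartheta\partial_{\vartheta'}\Omega\;\xrightarrow{\chi\to1}\;\pm\frac{\lambda x}2+\frac{\lambda^2}{4\pi^2}\ln\cos\theta .\tag{S15}$$

**Step 3: the traceless part sees only the chord.** We show that $W(F_1;\mathcal G)=0$. Now $t=\tanh(\lambda\chi/4)M$. The reflection

$$(\mathcal J\psi)(\vartheta)=\tau_z\psi(-\vartheta)$$

anticommutes with $t$, $\mathcal G$ and $\mathcal G_c$. It therefore commutes with $t\mathcal G$ and $t\mathcal G_c$.

Identify each eigenspace $\mathcal J=\pm1$ with $L^2((0,\theta);\mathbb C^2)$ by restriction. A kernel $\mathcal K$ then acts as $\mathcal K(\vartheta,\vartheta')\pm\mathcal K(\vartheta,-\vartheta')\tau_z$. With $\xi=\sin\vartheta$, define

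$$B_+=\frac{2\operatorname{diag}(\xi,\xi')}{i\pi(\xi^2-\xi'^2)},\qquad B_-=\frac{2\operatorname{diag}(\xi',\xi)}{i\pi(\xi^2-\xi'^2)} .$$

The kernel $\mathcal G_c$ acts as $\sqrt{\cos\vartheta\cos\vartheta'}\,B_\pm$. Using $\sin\delta\sin\Sigma=\xi^2-\xi'^2$, we find that $\mathcal G$ acts as $\cos\vartheta\,B_+$ and $\cos\vartheta'\,B_-$. Consequently,

$$t\mathcal G=w^{\pm1}(t\mathcal G_c)\,w^{\mp1}\quad\text{on }\mathcal J=\pm1,\qquad w=\sqrt{\cos\vartheta}.\tag{S16}$$

The powers of $t\mathcal G_c$ are not trace class, so we must check that this similarity leaves no anomaly. The operator $\mathcal G_c$ is a compression of an involution that commutes with $t$ up to trace class, and $t$ is supported inside $I$. Hence, up to a trace-class operator, $(t\mathcal G_c)^k$ equals $t^k$ for even $k$ and $t^k\mathcal G_c$ for odd $k$.

Conjugation by $w^{\pm1}$ preserves the trace of the trace-class part, and it leaves $t^k$ unchanged. For odd $k$, it changes $t^k\mathcal G_c$ by a smooth kernel whose diagonal is $\pm t^kw'/(i\pi w)$. This matrix is traceless, since $\operatorname{tr}M^k=0$ for odd $k$. Every term in the series for $W(F_1;\mathcal G)$ thus vanishes.

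**Step 4: the zero mode.** The operators $\mathcal G_\pm$ are opposite rank-one perturbations of $\mathcal G$, and a determinant is affine in such a perturbation. For any $F$, therefore,

$$e^{W(F;\mathcal G)}=\tfrac12\left[e^{W(F;\mathcal G_+)}+e^{W(F;\mathcal G_-)}\right].$$

Also $\mathcal J\mathcal G_+\mathcal J=-\mathcal G_-$, which gives $W(F_1;\mathcal G_+)=W(F_1;\mathcal G_-)$. By Step 3, both vanish. Equations (S14) and (S15) now yield

$$W(\lambda P;\mathcal G)=\frac{\lambda^2}{4\pi^2}\ln\cos\theta+\ln\cosh\frac{\lambda x}2 ,$$

which does not depend on $b$. Expanding in $\tanh(\lambda/2)$ and using Eqs. (S7) and (S8), we obtain

$$\operatorname{Tr}[f(G)-f(G^c)]=\kappa_f(1)\ln\cos\theta+Z_f(x).\tag{S17}$$

**Step 5: the change of coordinate.** Since $G^0$ is dilation invariant, $G^c$ is conjugate to $G^0$ by the unitary operator that implements the diffeomorphism

$$\phi(\vartheta)=\theta\,\frac{\sin\vartheta}{\sin\theta}$$

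of $(0,\theta)$. Its derivatives at the ends are $\phi'(0)=\theta/\sin\theta$ and $\phi'(\theta)=\theta\cot\theta$.

On the whole half-line, $G^0$ is a convolution in $\ln\vartheta$, and its symbol squares to

$$\tanh^2\pi p+\rho^2\operatorname{sech}^2\pi p=1-s^2\operatorname{sech}^2\pi p .$$

The kernel $C=1/\pi\Sigma$ has the symbol $\operatorname{sech}\pi p$. On $(0,\theta)$, it follows that $1-(G^0)^2=K^\dagger K$. Here $K$ has two blocks: $sC$, from $(0,\theta)$ to $(0,\infty)$, and $G^0$, from $(0,\theta)$ to $(\theta,\infty)$. Thus $f(G^0)=K^\dagger q(KK^\dagger)K$ for some polynomial $q$.

For a compact interval $J\subset(0,\theta)$, the operator $K1_J$ is Hilbert–Schmidt, so

$$m(J)=\operatorname{Tr}\,1_Jf(G^0)1_J$$

is finite and additive in $J$. The same quantity for $G^c$ is $m(\phi(J))$. Because $f(G^c)-f(G^0)$ is trace class,

$$\operatorname{Tr}[f(G^c)-f(G^0)]=\lim_{\varepsilon\to0}\left[m(\phi(J_\varepsilon))-m(J_\varepsilon)\right],\qquad J_\varepsilon=[\varepsilon,\theta-\varepsilon].$$

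Only two small intervals, one at each end, contribute to this difference. Dilate by $1/\varepsilon$ about $0$. Then $K$ and $K^\dagger$ converge strongly to $sC$ on the half-line, and $K1_{[1,a]}$ converges in Hilbert–Schmidt norm. Counting both components, we get

$$m([\varepsilon,a\varepsilon])\to\kappa_f(s)\ln a ,$$

locally uniformly in $a$. Under dilation about $\theta$, only the $1/\delta$ terms of $G^0$ survive, and they give the same limit with $s=1$. Hence

$$\operatorname{Tr}[f(G^c)-f(G^0)]=-\kappa_f(s)\ln\phi'(0)-\kappa_f(1)\ln\phi'(\theta).\tag{S18}$$

The sum of Eqs. (S17) and (S18) is Eq. (S11). ∎

As a check, take $f=1-\nu^2$. Direct integration of the squared kernels in Eq. (S5) gives $2(1+s^2)\pi^{-2}\ln(\sin\theta/\theta)+x^2$ for all $\theta<\pi$, in agreement with Eq. (S11).

### E. Proof of the theorem

**Interface EE.** Embed the first $n=2r$ Majorana modes in $L^2((0,1);\mathbb C^2)$ as step functions, with one cell for each spin. The contractions $\Gamma^\infty_n$ converge strongly to $G^0$. Indeed, on smooth functions of compact support, Eq. (S1) gives symmetric Riemann sums for the principal-value integral.

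Since $x<1$, the block $D_n$ lies inside the domain (S4). By Lemma 1, these blocks form a rapid family. They converge in norm to $G-G^0$, or to zero if $x=0$.

Lemma 2 and the Proposition determine the limit of $\operatorname{Tr}[f(\Gamma_n)-f(\Gamma_n^\infty)]$ for even polynomials with $f(\pm1)=0$. This limit and the right side of Eq. (S11) are both continuous in $\|f'\|_p$, so the result extends to $f=h_\alpha$:

$$\operatorname{Tr}\left[h_\alpha(\Gamma_n)-h_\alpha(\Gamma^\infty_n)\right]\to\left[\kappa_{h_\alpha}(1)+\kappa_{h_\alpha}(s)\right]\ln\frac{\sin\pi x}{\pi x}+\Delta S_\alpha(x).$$

Add Eq. (S9), divide by two, and use $c_\alpha=3\kappa_{h_\alpha}$. This proves Eq. (5).

**Symmetric EE.** The state is pure, so we may compute the entropy of the complement. It consists of $L-r$ consecutive sites and does not contain the site $L$. In the scaling limit, it occupies $|\vartheta-\pi/2|<\pi(1-x)/2$.

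On this interval, Eqs. (S1) and (S2) show that $\Gamma$ differs from the infinite chain without a defect by a kernel that is analytic and converges uniformly. By Lemmas 1 and 2, the entropy difference has a limit. This limit is determined by the pair of kernels $G$ and $\tau_z/i\pi\delta$.

Reflect the second component about $\vartheta=\pi/2$. The two kernels become

$$\frac1{2\pi i}\left[\cot\frac\delta2-(s\tau_z-\rho\tau_x)\tan\frac\delta2\right]\qquad\text{and}\qquad\frac1{i\pi\delta}.$$

A constant rotation takes $s\tau_z-\rho\tau_x$ to $\tau_z$ and leaves the second kernel unchanged. The limit is therefore independent of $b$.

At $b=1$, the matrix $\Gamma$ is Toeplitz, so the entropy of the complement is given by Eq. (5) with $r$ replaced by $L-r$. This proves Eq. (4). ∎
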